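\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.76]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\og}{\overline{g}}

\begin{document}

\title{A short proof of the equilibrium properties \\ of direct strategy profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a \emph{direct strategy profile}, each player of a finite game uses the strategy that a symmetric equilibrium of a limiting large game assigns to her payoff function. Chen, Wu, and Xu proved that, if this assignment is almost everywhere continuous, such profiles are asymptotically optimal (i) ex ante and (ii) ex post, with probability tending to one. We derive both statements, under their original hypotheses, from one inequality for a player's expected ex post regret. The proof uses the Portmanteau theorem and the variance of an average. It needs neither tightness nor equicontinuity.
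\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-intro}

A game with a continuum of players (a large game) is usually studied in place of a game with finitely many. Its equilibria are useful to the actual players if they can follow them without coordinating and lose little by doing so. \citet{CWX2024} showed that this is the case when each player simply adopts the strategy that a symmetric equilibrium prescribes for her payoff function, provided the prescription is almost everywhere continuous. The resulting direct strategy profiles are $\varepsilon_n$-Nash equilibria with $\varepsilon_n\to0$, and their realizations are approximate pure strategy equilibria with high probability. Their proof combines a law of large numbers for random measures with a five-step estimate over a compact set of payoff functions. How much of this is needed?

Their routing game suggests that little is. There are two paths, with travel times $2p$ and $1-p$, where $p$ is the share of drivers on the first. In the direct strategy profile, each of $n$ drivers takes the first path with probability $\frac13$. Whatever the realization, no driver can save more than $3|p-\frac13|$ by switching, and the expectation of this quantity is at most $\sqrt{2/n}$. One variance computation thus settles the ex ante and the ex post question together.

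This argument works because travel times are Lipschitz in the action distribution. In the general model, payoffs are only continuous, with no common bound and no common modulus of continuity. We get around this in two steps. First, each payoff function $u$ satisfies a Lipschitz bound with any constant $k$ around the equilibrium distribution, up to an additive error $m_k(u)$. The argument for the routing game then applies to every player, with this error added. Second, $m_k$ is continuous in $u$ and tends to zero pointwise as $k\to\infty$. Hence the population average of the errors, truncated at one, vanishes when we let $n\to\infty$ and then $k\to\infty$. Both theorems follow by Markov's inequality.

The theorems are due to \citet{CWX2024}; the contribution of this paper is the proof, which uses none of their intermediate results. Section~\ref{sec-model} sets out the model, and Section~\ref{sec-main} states the results. Section~\ref{sec-discussion} compares the two proofs, records some extensions, and credits earlier work. The proofs are in Section~\ref{sec-appendix}.

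\section{The basic model}\label{sec-model}

The model is that of \citet{CWX2024}. The action set $A$ is a compact metric space. The set $\cM(A)$ of Borel probability measures on $A$ carries the weak topology, in which it is compact and metrizable. A player's characteristic is her payoff function, an element of the space $\cU_A$ of continuous real functions on $A\times\cM(A)$. With the sup-norm $\|\cdot\|$, this is a separable Banach space.

\subsection{Large games}

Let $(I,\cI,\lambda)$ be a complete atomless probability space of players. A \emph{large game} is a measurable mapping $G\colon I\to\cU_A$, and we write $u_i=G(i)$. A \emph{randomized strategy profile} is a measurable mapping $g\colon I\to\cM(A)$. Its \emph{societal summary} is $s(g)=\int_I g(i)\rmd\lambda(i)\in\cM(A)$.

\begin{defn}[Nash equilibrium]\label{defn-NE}
A profile $g$ is a \emph{Nash equilibrium} of $G$ if, for $\lambda$-almost all $i$,
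\[
\int_A u_i\bigl(a,s(g)\bigr)\,g(i,\mathrm{d}a)\ \ge\ \int_A u_i\bigl(a,s(g)\bigr)\,\mu(\mathrm{d}a)\quad\text{for all }\mu\in\cM(A).
\]
\end{defn}

\subsection{Large finite-player games}

Let $I_n$ be a set of $n$ players with the uniform probability $\lambda_n$. A \emph{finite-player game} is a mapping $G_n\colon I_n\to\cU_A$, and we write $u^n_i=G_n(i)$. A profile $g^n\colon I_n\to\cM(A)$ has societal summary $s(g^n)=\frac1n\sum_i g^n(i)$ and gives player $i$ the expected payoff
\[
U^n_i(g^n)=\int_{A^n}u^n_i\Bigl(a_i,\frac1n\sum_{j\in I_n}\delta_{a_j}\Bigr)\bigotimes_{j\in I_n}g^n(j,\mathrm{d}a_j).
\]
Pure strategies are identified with Dirac measures. We write $(\mu,g^n_{-i})$ for the profile in which player $i$ switches to $\mu$.

\begin{defn}[$\varepsilon$-Nash equilibrium]\label{defn-eps}
For $\varepsilon\ge0$, a profile $g^n$ is an \emph{$\varepsilon$-Nash equilibrium} of $G_n$ if all players $i$ in a set of $\lambda_n$-measure at least $1-\varepsilon$ satisfy
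\[
U^n_i(g^n)\ \ge\ U^n_i(\mu,g^n_{-i})-\varepsilon\quad\text{for all }\mu\in\cM(A).
\]
\end{defn}

\section{Main results}\label{sec-main}

Put $\nu=\lambda G^{-1}$, $\nu_n=\lambda_nG_n^{-1}$, and $S=\operatorname{supp}\nu$. Since $\cU_A$ is separable, $\nu(S)=1$. We keep the standing assumption of \citet{CWX2024} that $G_n(I_n)\subset S$ for every $n$.

\begin{defn}[Auxiliary mapping and direct strategy profile]\label{defn-aux}
A function $\og\colon\cU_A\to\cM(A)$ is an \emph{auxiliary mapping} of $G$ if $\og\circ G$ is a Nash equilibrium of $G$. We write $\tau^*=s(\og\circ G)$. The \emph{direct strategy profile} of $G_n$ induced by $\og$ is $g^n=\og\circ G_n$.
\end{defn}

\begin{defn}[Convergence of games]
The games $G_n$ \emph{converge} to $G$ if $\nu_n\to\nu$ weakly on $\cU_A$.
\end{defn}

We call $\og$ \emph{almost everywhere continuous on $S$} if its restriction to $S$ is continuous at $\nu$-almost every point. The main theorem of \citet[Theorem~1]{CWX2024} is the following.

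\begin{thm}\label{thm-1}
Suppose that $G_n$ converges to $G$, and that the auxiliary mapping $\og$ is almost everywhere continuous on $S$. Then there are numbers $\varepsilon_n\to0$ such that, for every $n$, the direct strategy profile $g^n$ is an $\varepsilon_n$-Nash equilibrium of $G_n$.
\end{thm}

Their second theorem concerns realized actions. For each $n$, let $x^n=(x^n_i)_{i\in I_n}$ be pairwise independent $A$-valued random variables on a probability space $(\Omega,\Sigma,\bP)$, where $x^n_i$ has distribution $g^n(i)$. Let $\Omega^n_\varepsilon$ be the set of $\omega$ for which the pure strategy profile $x^n(\omega)$ is an $\varepsilon$-Nash equilibrium of $G_n$.

\begin{thm}\label{thm-2}
Under the hypotheses of Theorem~\ref{thm-1}, $\bP(\Omega^n_\varepsilon)\to1$ for every $\varepsilon>0$.
\end{thm}

We obtain both theorems from a single statement. The realized societal summary, and the summary after player $i$ switches to the action $b$, are
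\[
\tau^n=\frac1n\sum_{j\in I_n}\delta_{x^n_j}\qquad\text{and}\qquad \tau^n_{i,b}=\tau^n+\frac1n\bigl(\delta_b-\delta_{x^n_i}\bigr).
\]
The \emph{ex post regret} of player $i$ is
\[
R^n_i=\max_{b\in A}u^n_i\bigl(b,\tau^n_{i,b}\bigr)-u^n_i\bigl(x^n_i,\tau^n\bigr).
\]
It is a continuous function of $x^n$, hence a bounded random variable. Taking $b=x^n_i$ shows that $R^n_i\ge0$.

\begin{prop}\label{prop-regret}
Under the hypotheses of Theorem~\ref{thm-1},
\[
\alpha_n:=\frac1n\sum_{i\in I_n}\min\bigl\{1,\bE R^n_i\bigr\}\longrightarrow0 .
\]
\end{prop}

We shall see that Theorem~\ref{thm-1} holds with $\varepsilon_n=\sqrt{\alpha_n}$, computed for mutually independent actions, and that $\bP(\Omega^n_\varepsilon)\ge1-\alpha_n/\varepsilon^2$.

\section{Discussion}\label{sec-discussion}

\subsection{Comparison with the original proof}

\citet{CWX2024} use the theorems of Prohorov and Arzel\`a--Ascoli to pass to a uniformly bounded, equicontinuous family of payoff functions. They prove a law of large numbers by means of a finite net of Lipschitz functions and the equivalence of two metrics on $\cM(A)$. They then split the sample space into two events, estimate the payoffs from following and from deviating in turn, and give a further argument for Theorem~\ref{thm-2}.

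Here the error $m_k$ replaces both the compact family and the splitting of the sample space. A metric given by a series reduces the law of large numbers to one variance bound. Working with $R^n_i$ treats all deviations, and both theorems, at once. The only fact we need about an individual payoff function is that it is uniformly continuous.

Step~5 of the original proof also uses that $g^n(i)$ is an exact best response to $\tau^*$ for every player of $G_n$. This is arranged there by modifying the equilibrium on a null set. Our proof does not need this property, which can fail for an auxiliary mapping as in Definition~\ref{defn-aux}.

\begin{exam}
Let $I$ be the Lebesgue unit interval, $A=\{0,1\}$, and $u_i(a,\tau)=i+a$. Put $\og(u_1)=\delta_0$ and $\og(u)=\delta_1$ for $u\ne u_1$. Let the payoff functions in $G_n$ be $u_{1/n},u_{2/n},\dots,u_1$. The hypotheses of Theorem~\ref{thm-1} hold, yet in every $G_n$ the player with payoff function $u_1$ gains $1$ by deviating. In particular, the exceptional players allowed by Definition~\ref{defn-eps} cannot be dispensed with.
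\end{exam}

\subsection{Unequal weights and individual action sets}

\citet{CWX2024} mention two extensions without proof. Both follow from the argument in Section~\ref{sec-appendix}.

Suppose first that players have weights $\lambda_n(i)$ with $w_n=\max_i\lambda_n(i)\to0$. Replace all averages over $I_n$ by weighted averages. The variance in Step~1 is then at most $w_n/4$, and a deviation in Step~2 moves the summary by at most $w_n$. So $w_n$ takes the place of $1/n$ in the error terms.

Suppose next that a characteristic is a pair $(K,u)$, where the feasible set $K\subset A$ is nonempty and compact, feasible sets carry the Hausdorff metric, and $\og(K,u)$ is concentrated on $K$. Restrict $b$ to the feasible set in the definitions of $R^n_i$ and of the function $r$ below. The space of characteristics is still separable, and $\max_{b\in K}u(b,\tau^*)$ is continuous in $(K,u)$. The rest of the proof is unchanged.

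\subsection{Related literature}

The theory of large games goes back to \citet{S1973} and \citet{M1984}. \citet{C2004} and \citet{CP2022} characterize equilibria of large games through approximate equilibria of nearby finite games. Ex post stability of the equilibria of finite games with many players was established by \citet{K2004}; see also \citet{CP2012} and \citet{DK2015}. Theorems~\ref{thm-1} and~\ref{thm-2} concern instead the particular profile that is copied from the limit game.

The argument closest to ours is the standard one for Lipschitz payoffs in mean field games. \citet[Proposition~2.5]{ABJ2020}, for instance, bound the gain from a deviation by twice the Lipschitz constant times the expected distance between the empirical and the limiting action distribution. They assume a common Lipschitz constant and independently drawn types. Our Step~2 is that estimate with additive errors. \citet{DT2026} obtain bounds that are uniform over players in a different mean field model, under Lipschitz conditions on the dynamics.

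The device that removes the Lipschitz assumption is also classical. Bounding the increments of a continuous function by a small constant plus a large multiple of a fixed function is the main step in the proof of Korovkin's theorem \citep{Ko1960}. Up to sign, $m_k(u)$ is a value of a Pasch--Hausdorff envelope; see \citet[Chapter~9]{RW1998}. The use of the Portmanteau theorem to show $s(g^n)\to\tau^*$ is taken from Step~3 of \citet{CWX2024}. What we add is the observation that $m_k$ is continuous on $\cU_A$, so that the same theorem also handles the heterogeneity of payoffs.

\section{Appendix}\label{sec-appendix}

\subsection{Technical preparations}

We use the following form of the Portmanteau theorem \citep[Theorem~13.16]{Kl2014}. If probability measures $P_n$ on a metric space converge weakly to $P$, then $\int\psi\rmd P_n\to\int\psi\rmd P$ for every bounded Borel function $\psi$ that is continuous at $P$-almost every point. Applied on $S$, it gives\footnote{The measures $\nu_n$ and $\nu$ are concentrated on the closed set $S$, so the closed-set criterion for weak convergence shows that $\nu_n\to\nu$ on $S$ as well. The function $\psi$ need not be Borel. It lies between its lower and upper semicontinuous envelopes, which are bounded and Borel, and which are continuous and equal to $\psi$ wherever $\psi$ is continuous. Apply the theorem to the two envelopes.}
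\begin{equation}\label{eq-P}
\frac1n\sum_{i\in I_n}\psi(u^n_i)\longrightarrow\int_I\psi(u_i)\rmd\lambda(i)
\quad\text{for all bounded, $\nu$-a.e.\ continuous }\psi\colon S\to\bR .
\end{equation}

Fix a sequence $h_1,h_2,\dots$ that is uniformly dense in the continuous functions from $A$ to $[0,1]$, and put
\[
d(\sigma,\tau)=\sum_{\ell\ge1}2^{-\ell}\,\Bigl|\int_Ah_\ell\rmd\sigma-\int_Ah_\ell\rmd\tau\Bigr| .
\]
By density, $d$ is a metric for the weak topology of $\cM(A)$. For $u\in\cU_A$ and $k\ge1$, define
\begin{align*}
r(u)&=\max_{b\in A}u(b,\tau^*)-\int_Au(a,\tau^*)\,\og(u,\mathrm{d}a),\\
m_k(u)&=\max_{(a,\tau)\in A\times\cM(A)}\Bigl\{\bigl|u(a,\tau)-u(a,\tau^*)\bigr|-k\,d(\tau,\tau^*)\Bigr\}.
\end{align*}
Both are nonnegative; for $m_k$, take $\tau=\tau^*$.

\begin{lem}\label{lem-rm}
Under the hypotheses of Theorem~\ref{thm-1}:
\begin{itemize}
\item[(i)] $r$ is almost everywhere continuous on $S$, and $r(u_i)=0$ for $\lambda$-almost all $i\in I$;
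\item[(ii)] each $m_k$ is continuous, and $m_k(u)\to0$ as $k\to\infty$ for every $u\in\cU_A$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For $u,v\in S$,
\[
|r(v)-r(u)|\le2\|v-u\|+\Bigl|\int_Au(a,\tau^*)\,\og(v,\mathrm{d}a)-\int_Au(a,\tau^*)\,\og(u,\mathrm{d}a)\Bigr| ,
\]
so $r|_S$ is continuous wherever $\og|_S$ is. The second claim is Definition~\ref{defn-NE} for $\og\circ G$.

(ii) Clearly $|m_k(v)-m_k(u)|\le2\|v-u\|$. Given $u$ and $\varepsilon>0$, uniform continuity provides $\delta>0$ such that $|u(a,\tau)-u(a,\tau^*)|\le\varepsilon$ for all $a$ whenever $d(\tau,\tau^*)\le\delta$. If $k\ge2\|u\|/\delta$, the expression in braces is at most $\varepsilon$ for these $\tau$, and at most $0$ for all others. Hence $m_k(u)\le\varepsilon$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-regret}}

\noindent\textbf{Step 1.} We show that $\eta_n:=\bE\,d(\tau^n,\tau^*)\to0$. The random variable $\int h_\ell\rmd\tau^n=\frac1n\sum_ih_\ell(x^n_i)$ has variance at most $\frac1{4n}$, by pairwise independence. Its mean is $\frac1n\sum_i\psi(u^n_i)$ with $\psi(u)=\int h_\ell(a)\,\og(u,\mathrm{d}a)$, and by \eqref{eq-P} this mean tends to $\int h_\ell\rmd\tau^*$. Therefore
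\[
\bE\,\Bigl|\int_Ah_\ell\rmd\tau^n-\int_Ah_\ell\rmd\tau^*\Bigr|\longrightarrow0\quad\text{for each }\ell .
\]
These expectations are at most $1$, so their sum $\eta_n$ with the weights $2^{-\ell}$ also tends to $0$.

\medskip
\noindent\textbf{Step 2.} We bound the regret of one player. Fix $i\in I_n$ and write $u=u^n_i$. Since $0\le h_\ell\le1$, we have $d(\tau^n_{i,b},\tau^n)\le\frac1n$. By the definition of $m_k$, for every $b\in A$ and every realization,
\begin{align*}
u(b,\tau^n_{i,b})&\le u(b,\tau^*)+m_k(u)+k\bigl(d(\tau^n,\tau^*)+\tfrac1n\bigr),\\
u(x^n_i,\tau^n)&\ge u(x^n_i,\tau^*)-m_k(u)-k\,d(\tau^n,\tau^*).
\end{align*}
Subtract, maximize over $b$, and take expectations. As $x^n_i$ has distribution $\og(u)$, we get
\begin{equation}\label{eq-key}
\bE R^n_i\ \le\ r(u^n_i)+2m_k(u^n_i)+k\bigl(2\eta_n+\tfrac1n\bigr).
\end{equation}

\medskip
\noindent\textbf{Step 3.} We average over the players. Let $\psi_k=\min\{1,r+2m_k\}$, which is bounded and, by Lemma~\ref{lem-rm}, almost everywhere continuous on $S$. By \eqref{eq-key},
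\[
\alpha_n\le\frac1n\sum_{i\in I_n}\psi_k(u^n_i)+k\bigl(2\eta_n+\tfrac1n\bigr).
\]
For fixed $k$, Step~1 and \eqref{eq-P} give $\limsup_n\alpha_n\le\int_I\psi_k(u_i)\rmd\lambda(i)$. By Lemma~\ref{lem-rm}, $\psi_k(u_i)\to0$ for almost all $i$ as $k\to\infty$. The integral therefore tends to $0$ by bounded convergence, and $\alpha_n\to0$. \qed

\subsection{Proof of Theorem~\ref{thm-1}}

Apply Proposition~\ref{prop-regret} with $(x^n_i)_{i\in I_n}$ mutually independent. For every $\mu\in\cM(A)$,
\[
U^n_i(\mu,g^n_{-i})-U^n_i(g^n)=\bE\int_A\Bigl[u^n_i(b,\tau^n_{i,b})-u^n_i(x^n_i,\tau^n)\Bigr]\mu(\mathrm{d}b)\ \le\ \bE R^n_i .
\]
Put $\varepsilon_n=\sqrt{\alpha_n}\in[0,1]$, so that $\varepsilon_n\to0$. If $\varepsilon_n=0$, then $\bE R^n_i=0$ for all $i$. Otherwise, each player with $\bE R^n_i>\varepsilon_n$ contributes at least $\varepsilon_n/n$ to $\alpha_n=\varepsilon_n^2$, so there are at most $n\varepsilon_n$ such players. In either case $g^n$ is an $\varepsilon_n$-Nash equilibrium of $G_n$. \qed

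\subsection{Proof of Theorem~\ref{thm-2}}

We may assume $\varepsilon\le1$. Against a pure strategy profile, the largest gain available to player $i$ from a pure or randomized deviation is $R^n_i$. Hence $\Omega\setminus\Omega^n_\varepsilon$ is the event that $R^n_i>\varepsilon$ for more than $n\varepsilon$ players. On this event, $\frac1n\sum_i\min\{1,R^n_i\}\ge\varepsilon^2$. Markov's inequality and the bound $\bE\min\{1,R^n_i\}\le\min\{1,\bE R^n_i\}$ give
\[
\bP(\Omega\setminus\Omega^n_\varepsilon)\le\frac{\alpha_n}{\varepsilon^2},
\]
which tends to $0$ by Proposition~\ref{prop-regret}. \qed

\end{document}
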